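\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=15.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\ddc}{dd^c}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Bp}{\mathbb B_+}
\newcommand{\num}{{\rm num}}
\newcommand{\loc}{{\rm loc}}

\title{\bf Almost-complete K\"ahler--Einstein metrics without nefness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
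\maketitle

\begin{abstract}
Let $D$ be a simple normal crossing divisor in a compact K\"ahler manifold $X$. Dang--Vu proved that $X\setminus D$ carries an almost-complete K\"ahler--Einstein metric if $K_X+D$ is big and nef. We replace nefness by an algebro-geometric condition which is necessary and sufficient, in every dimension, for the existence of such a metric approximated by complete metrics of finite volume. With no restriction on volumes, we solve the existence problem for compact manifolds, for Stein manifolds and for surfaces. A threefold shows that the restriction cannot be dropped from the general criterion.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} almost-complete metrics, Monge--Amp\`ere equations, log canonical models.

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32Q20, 32U15, 14E30.

\section{Introduction}

Let $M$ be a complex manifold of dimension $n$. A \emph{singular K\"ahler--Einstein metric} on $M$ is a closed positive $(1,1)$-current $\eta$ whose non-pluripolar product $\eta^n$ is locally $e^\phi$ times the Lebesgue measure, with $\ddc\phi=\eta$. Thus $\ric\eta=-\eta$. As in \cite{TY} and \cite[Definition 4.2]{DV}, we call $\eta$ \emph{almost complete} if, outside a proper analytic subset $E$, it is a K\"ahler form and is the $\mathcal C^\infty_\loc$ limit of complete K\"ahler metrics $\omega_j$ on $M$ with $\ric\omega_j\ge-t_j\omega_j$ and $t_j\to1$. We say that $\eta$ is \emph{of finite type} if each $\omega_j$ can be chosen of finite volume. The volumes need not be bounded in $j$.

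From now on $(X,\omega_X)$ is a compact K\"ahler manifold, $D$ is a reduced simple normal crossing divisor, $M:=X\setminus D$ and $L:=K_X+D$. If $L$ is ample, $M$ has a complete K\"ahler--Einstein metric by Kobayashi \cite{Kob}, who built on Cheng--Yau \cite{CY}. Tian--Yau \cite{TY} obtained an almost-complete one when $L$ is big, nef and ample modulo $D$. For $L$ big, Berman--Guenancia \cite{BG} constructed a current $\omega_D\in c_1(L)$ of full mass with $\ric\omega_D=-\omega_D+[D]$. Dang--Vu \cite[Theorem 1.1]{DV} showed that $\omega_D$ is almost complete whenever $L$ is big and nef. In these works the approximating metrics have finite volume.

For $L$ big we put $U:=M\setminus\Bp(L)$, where $\Bp$ is the non-ample locus. Smoothness of Monge--Amp\`ere solutions in big classes was recently proved by Guyett--Mc~Gowan \cite{GM} and Trusiani \cite{Tru}, and $\omega_D$ is smooth on $U$ by \cite[Theorem E]{Tru}. Fu--Song \cite{FS} described the metric completion of twisted K\"ahler--Einstein metrics on log canonical pairs. These results do not say which $M$ carry an almost-complete metric, and this is the question we consider.

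\begin{definition}
A \emph{stable compactification} of $M$ is a projective log canonical pair $(Y,D_Y+B)$ such that $Y$ contains $M$ as a Zariski open set and
\begin{enumerate}
\item[(i)] $D_Y=Y\setminus M$ is a reduced $\Q$-Cartier divisor;
\item[(ii)] $B$ is an effective $\Q$-divisor whose stable base locus does not meet $M$;
\item[(iii)] $K_Y+D_Y+B$ is ample.
\end{enumerate}
\end{definition}

Our first main result is the following criterion.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ carries an almost-complete K\"ahler--Einstein metric of finite type.
\item[(b)] $L$ is big, and $M$ has stable compactifications $(Y_j,D_{Y_j}+B_j)$ such that the currents of integration $[B_j]$ tend to $0$ on $U$.
\end{enumerate}
In this case the only almost-complete metric is $\omega_D$, and one can take $E=M\setminus U$.
\end{theorem}

\begin{corollary}\label{cor}
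Conditions (a) and (b) hold in each of the following cases.
\begin{enumerate}
\item[(i)] $M=Y\setminus D_Y$, where $(Y,D_Y)$ is a projective $\Q$-factorial log canonical pair, $D_Y$ is reduced, and $K_Y+D_Y$ is big and nef.
\item[(ii)] $M$ is affine and $L$ is big.
\end{enumerate}
\end{corollary}

In case (i), take $B_j=A/j$ with $A$ a general very ample divisor. In case (ii), choose $X$ so that $D$ supports an ample divisor $F$ with $L+F$ ample, and let $B_j$ be general $\Q$-divisors, $\Q$-linearly equivalent to $F$ and tending to $F$.

The case $Y=X$ of (i) is the theorem of Dang--Vu. For an example of (ii), take five general planes in $\mathbb P^3$, blow up a general point of one of them, and remove the strict transforms. The exceptional divisor meets $M$ and lies in the negative part of $L$, so no log smooth compactification of this $M$ has nef log canonical class.

Our second main result makes no assumption on volumes.

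\begin{theorem}\label{second}
(i) If $D=0$, then $X$ carries an almost-complete K\"ahler--Einstein metric if and only if $K_X$ is big and nef.

(ii) If $M$ is Stein, it carries one if and only if $L$ is big.

(iii) Let $n=2$, and let $L$ be big with Zariski decomposition $P+N$. Let $Z$ be the union of the connected components of $X\setminus U$ with negative semi-definite intersection form. Then $M$ carries one if and only if $Z\cap\supp N\subset D$ and no connected component of $D\cap Z$ is contained in $\supp N$. The metric is then of finite type.
\end{theorem}

One would like to delete ``of finite type'' from Theorem \ref{main}. This is impossible: Example \ref{ex} is a threefold whose almost-complete metric is not of finite type. For $n\ge3$ and approximating metrics of infinite volume, we have no exact criterion beyond the Stein case.

Let us describe the proofs. For (b)$\Rightarrow$(a) we need complete metrics on stable compactifications. If $B$ is semiample, they are provided by \cite[Theorem 1.1]{FS}, through RCD theory. Here $B$ may have base points on $D_Y$, and we argue differently: we add a small term to the Ricci curvature which forces completeness by an argument of Myers type. The potential estimate in this step comes from \cite{DGG}, as in \cite{DV}. Using the Chern--Lu inequality on approximations whose negative Ricci part is small in an integral sense is an idea from \cite{CCHSTT}.

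For (a)$\Rightarrow$(b) we show that $\ric\omega_j+\omega_j$ cannot concentrate on $E\cap U$, and we turn each $\omega_j$ into a stable compactification by the minimal model program \cite{BCHM,DH}. Completeness enters through a mean value argument, close to \cite[Proposition 4.1]{FS}, and an elementary case of the Moser--Trudinger inequality of \cite{DMV}.

\medskip
\noindent\textbf{Conventions.} We put $\ddc=\frac i{2\pi}\partial\bar\partial$, $\ric\Omega=-\ddc\log\Omega$ for a volume form $\Omega$, and $\Delta_\omega=\tr_\omega\ddc$. We write $\omega_P$ for a metric of Poincar\'e type on $M$; it is complete and has bounded curvature. A closed positive current on $M$ of finite mass with respect to $\omega_X$ is extended by zero, and $\{\cdot\}$ denotes its class. The constant $C$ may vary.

\section{Complete metrics with Ricci curvature bounded below}

Call a K\"ahler metric $\omega$ \emph{admissible} if it is complete and $T_\omega:=\ric\omega+\omega\ge0$. After replacing $\omega_j$ by $t_j\omega_j$, approximating metrics are admissible. Let $d$ be the $\omega$-distance to a fixed point. We use two standard facts about admissible metrics.

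\smallskip
(A) If $w$ is upper semicontinuous and $\Delta_\omega w\ge ae^{bw}-c$ weakly, with $a,b,c>0$, then $ae^{bw}\le c$. Indeed, by Laplacian comparison, $b^{-1}\log(c/a)+\epsilon-2b^{-1}\log(1-d^2/R^2)$ is a supersolution on $\{d<R\}$ for $R$ large.

(B) The unit ball $B_q$ centered at $q$ has volume at least $e^{-C(1+d(q))}$. If $g\ge0$ is locally bounded, $\Delta_\omega g\ge-C_0g-F$ and $r=n+2$, then Moser iteration with the Sobolev inequality of \cite{SC} gives
$$g(q)\le C(n,C_0)\Big[\frac1{\vol B_q}\int_{B_q}g\,\omega^n+\Big(\frac1{\vol B_q}\int_{B_q}|F|^r\omega^n\Big)^{1/r}\Big].$$

We also recall the Chern--Lu inequality \cite{Yau}. If $\omega,\gamma$ are K\"ahler and the bisectional curvature of $\gamma$ is bounded above, then for some $b\ge0$ depending only on $\gamma$,
\begin{equation}\label{CL}
\Delta_\omega\log\tr_\omega\gamma\ge\frac{\langle\ric\omega,\gamma\rangle_\omega}{\tr_\omega\gamma}-b\tr_\omega\gamma .
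\end{equation}

\begin{lemma}\label{schwarz}
Let $\omega$ be admissible on some manifold. Let $\Omega$ be a possibly singular volume form with $\eta:=-\ric\Omega\ge0$ and $\eta^n\ge\Omega$. Then $\Omega\le\omega^n$.
\end{lemma}

\proof For $w=\log(\Omega/\omega^n)$ we have $\ddc w=\eta+T_\omega-\omega$. The mixed Monge--Amp\`ere inequality \cite[Proposition 1.11]{BEGZ} gives $\Delta_\omega w\ge ne^{w/n}-n$. Apply (A). \endproof

If locally $T_\omega=\ddc\tau$ with $\tau\le0$, the lemma applies to $\Omega=e^\tau\omega^n$ and the Poincar\'e metric of a polydisc or punctured polydisc. This bounds $\omega^n$ locally in terms of $T_\omega$. In particular, if $T_\omega$ has finite mass, then $\log\omega^n+\tau+\log|s_D|^2$ extends across $D$ as a psh function. So $\omega$ has finite mass, and there is an effective $\R$-divisor $G$ supported on $D$ with
\begin{equation}\label{ext}
\omega+[G]\in c_1(L)+\{T_\omega\},\qquad \omega^n\le Ce^{-\tau}|s_G|^2|s_D|^{-2}\omega_X^n\ \text{ locally}.
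\end{equation}

\begin{lemma}\label{max}
If $M$ carries a singular K\"ahler--Einstein metric $\eta$, then $L$ is big and $\eta^n\le\omega_D^n$. If $\eta$ is almost complete, then $\eta=\omega_D$. Moreover, every K\"ahler--Einstein metric on $U$ has volume at most $\vol(L)$.
\end{lemma}

\proof A multiple of $\omega_P$ is admissible, so $\eta^n\le C\omega_P^n$. Hence $\log\eta^n+\log|s_D|^2$ extends to a psh weight on $L$, which solves the same equation as the weight of $\omega_D$. Its mass is positive, so $L$ is big \cite{BEGZ}. The domination principle \cite[Proposition 2.1]{DV} gives $\eta^n\le\omega_D^n$. Since $\omega_j^n\ge\omega_D^n$ for admissible $\omega_j$, equality holds if $\eta$ is almost complete.

For the last claim, apply this to a log smooth compactification $(X',D')$ of $U$ with a morphism $\pi:X'\to X$. We have $K_{X'}+D'=\pi^*L+F$, where $F\ge0$ is supported in $\Bp(\pi^*L)$. Adding such a divisor does not change the volume \cite[Theorem B]{FKL}. \endproof

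From now on $L$ is big, so $X$ is projective. Take a K\"ahler current in $c_1(L)$ with analytic singularities along $\Bp(L)$. Add to its weight a small multiple of $\log|s_D|^2$ and of a Poincar\'e potential. We obtain a psh weight $\psi_0$ such that $\omega_0:=\ddc\psi_0\ge\delta_0\omega_X$, and $\omega_0\ge\delta_0\omega_P$ on $U$. The volume form $\Omega_0:=e^{\psi_0}|s_D|^{-2}$ is smooth and positive on $U$, tends to $0$ on $M\setminus U$, and is at most $C\omega_P^n$.

\begin{lemma}\label{lower}
There are constants $A,C$ such that for every admissible $\omega$ on $M$,
$$h_\omega:=\log(\Omega_0/\omega^n)\le C,\qquad \tr_\omega\omega_X\le Ce^{-Ah_\omega}\quad\text{on }U.$$
\end{lemma}

\proof The first bound is Lemma \ref{schwarz}. We have $\ddc h_\omega=\omega_0+T_\omega-\omega$. By \eqref{CL}, for $A$ large, $w=\log\tr_\omega\omega_X+Ah_\omega$ satisfies $\Delta_\omega w\ge\tr_\omega\omega_X-C\ge C^{-1}e^w-C$. Apply (A). \endproof

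\begin{lemma}\label{conv}
If the $\omega_j$ are admissible and $T_{\omega_j}\to0$ in $\mathcal C^\infty_\loc(U)$, then $\omega_j\to\omega_D$ in $\mathcal C^\infty_\loc(U)$.
\end{lemma}

\proof The forms $\omega_j^n$ are locally bounded on $U$, so by Lemma \ref{lower} the $\omega_j$ are locally uniformly equivalent to $\omega_X$. By the Evans--Krylov and Schauder estimates, subsequences converge smoothly to K\"ahler--Einstein metrics $\eta$ on $U$. We have $\eta^n\ge\omega_D^n$ and $\int_U\eta^n\le\vol(L)=\int_U\omega_D^n$. Hence $\eta=\omega_D$. \endproof

The next result rules out concentration along the set $E$, which is arbitrary.

\begin{proposition}\label{noconc}
Let $\omega_j$ be admissible metrics converging to $\omega_D$ in $\mathcal C^\infty_\loc(M\setminus E)$. Then $T_j:=T_{\omega_j}\to0$ weakly on $U$.
\end{proposition}

\proof We know that $T_j\to0$ smoothly off $E$. Let $p\in U$ be a point near which $E=\{z_1=0\}$, and let $c_j$ be the $T_j$-area of a small transversal disc at $p$. We claim that $c_j\to0$.

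Otherwise, along a subsequence, $c_j>\epsilon$ for some $0<\epsilon<1/r$, where $r=n+2$. By Stokes' theorem all nearby transversal discs have area $c_j+o(1)$. Using $n$ independent directions, we see that $\epsilon T_j/c_j$ has bounded mass near $p$ and tends to $\epsilon[z_1=0]$. On a ball $W\Subset U$ around $p$, write $\epsilon T_j/c_j=\ddc\tau_j$ with $\tau_j\to\epsilon\log|z_1|^2$ in $L^1$ and almost everywhere. By the semicontinuity theorem of \cite{DK}, $\int_We^{-r\tau_j}\Omega_0\le C$ after shrinking $W$.

Let $\zeta$ be a cut-off function in $W$, equal to $1$ near $p$. Put $h_j=h_{\omega_j}$ and $g_j=\zeta^4e^{(A+1)h_j-\tau_j}$. Since $\ddc\tau_j\le T_j$, the exponent is $(A+1)\omega_j$-psh. Lemma \ref{lower} gives
$$\Delta_{\omega_j}g_j\ge-Cg_j-C\zeta^2e^{(A+1)h_j-\tau_j}\tr_{\omega_j}\omega_X\ge-F_j,\qquad F_j:=C\mathbf 1_We^{h_j-\tau_j}.$$
Moreover $g_j\le CF_j$ and $\int F_j^r\omega_j^n\le C\int_We^{-r\tau_j}\Omega_0\le C$.

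As $\omega_D^n$ is locally bounded, Lemma \ref{lower} shows that $\omega_D$ is uniformly equivalent to $\omega_X$ on $W\setminus E$. So for $q\notin E$ near $p$ and $j$ large, the unit $\omega_j$-ball at $q$ has volume bounded below independently of $q$. By (B), $\limsup g_j(q)\le C$. This means $|z_1(q)|^{-2\epsilon}\le C$ almost everywhere near $p$, which is absurd.

Finally, any small disc in $U$ with boundary off $E$ is homologous to a sum of such transversal discs, modulo a chain in $U\setminus E$. So its $T_j$-area tends to $0$, uniformly in compact families. Near each point of $U$ there are such families in $n$ independent directions, and they bound the mass of $T_j$. \endproof

The kernel of $H^2(X,\R)\to H^2(U,\R)$ is spanned by the divisors in $X\setminus U$. Hence, if the $T_j$ above have finite mass,
\begin{equation}\label{class}
\{T_j\}=\{F_j\}+o(1)\quad\text{for some $\R$-divisors $F_j$ supported in }X\setminus U.
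\end{equation}

\section{Complete metrics on stable compactifications}

Let $(Y,D_Y+B)$ be a stable compactification and $H=K_Y+D_Y+B$. Let $m$ be sufficiently divisible and let $\sigma_0,\dots,\sigma_N$ span $H^0(Y,mB)$. We call $T_0=\frac1m\ddc\log\sum|\sigma_i|^2$ a \emph{Fubini--Study form of $B$}. It is smooth and semipositive on $M$.

\begin{proposition}\label{complete}
$T_0$ is a limit in $\mathcal C^\infty_\loc(M)$ of forms $T_\omega$, with $\omega$ admissible and of finite volume.
\end{proposition}

\proof Let $\chi=\ddc\varphi_H$ be a Fubini--Study K\"ahler form on $Y$ in $c_1(H)$. The volume form $\mu=e^{\varphi_H}(\sum|\sigma_i|^2)^{-1/m}$ on $M$ has $\ric\mu=T_0-\chi$. Blowing up over $D_Y$, we get a log smooth compactification $(X',D'=\sum D_i')$ over $Y$ on which $T_0$ is smooth. There
$$\mu=\prod|s_i|^{2a_i-2}\,dV,$$
where $s_i$ defines $D_i'$ and $dV$ is smooth and positive. Log canonicity gives $a_i\ge0$, and $a_i=0$ unless $D_i'$ is exceptional over $Y$. In this proof $\omega_P$ refers to $(X',D')$.

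Let $s$ define a Cartier multiple of $D_Y$, and put $v=-\log|s|^2$ for a smooth Hermitian metric. Then
\begin{equation}\label{logforms}
(\chi+dv\wedge d^cv)^n\le C\mu .
\end{equation}
Indeed, locally on $Y$ the left side is bounded by finitely many terms $|\xi|^2$, where $\xi$ is a holomorphic section of $K_Y+D_Y$. Each $\xi^m\sigma_i$ is a holomorphic section of the line bundle $mH$, hence is bounded.

Put $c_0=2n+2$, and rescale the Hermitian metric so that $v\ge2$ and
$$\gamma:=\tfrac12\chi-c_0\ddc\log v\ge\tfrac14\chi+v^{-2}dv\wedge d^cv .$$
Near $D_Y$, the map $x\mapsto(x,s(x))$ realizes $\gamma$ as the restriction of a Poincar\'e type metric on an open subset of $\C^{N'}\times\mathbb D^*$. So its bisectional curvature is bounded above; let $b$ be as in \eqref{CL}.

Fix a large $\Lambda$, depending only on $n$ and $b$. For $\epsilon>0$ and $a\ge C\Lambda/\epsilon$,
\begin{equation}\label{Theta}
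\Theta:=\epsilon\chi-\Lambda\,\ddc\log(v+a)\ge\Lambda\,\frac{dv\wedge d^cv}{(v+a)^2}.
\end{equation}
We will find a complete metric of finite volume with
$$\omega=\chi+\Theta+\ddc\psi,\qquad\omega^n=e^\psi\mu .$$
Then $T_\omega=T_0+\Theta$, and $\Theta\to0$ locally smoothly as $\epsilon\to0$ and $a\to\infty$. Below, constants may depend on $\Lambda,\epsilon,a$, but not on $t$.

\emph{Step 1: approximation.} For $0<t<1$ put $\mu_t=\prod(|s_i|^2+t)^{a_i}|s_i|^{-2}dV$ and $t'=t^{1+\sum a_i}$. By \cite{CY,Kob} there is a metric of Poincar\'e type
$$\omega_t=\chi+\Theta+t'\omega_{X'}+\ddc\psi_t,\qquad\omega_t^n=e^{\psi_t}\mu_t,$$
with $\psi_t+2\sum\log(-\log|s_i|^2)$ bounded. We claim that
\begin{equation}\label{C0}
-c_0\log v-C\le\psi_t\le C .
\end{equation}
At a maximum point of $\psi_t$, \eqref{logforms} gives
$$e^{\psi_t}\mu_t\le(\chi+\Theta+t'\omega_{X'})^n\le C\mu+Ct'\prod|s_i|^{-2}dV\le C\mu_t .$$
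For the lower bound, the density $f=v^{-c_0}\prod|s_i|^{-2}$ satisfies $\int f|\log f|^{n+1}dV<\infty$. By \cite[Theorem 1.5]{DGG} there is a bounded $\frac12\chi$-psh function $u$ with $(\frac12\chi+\ddc u)^n=c\,f\,dV$, $c>0$. Then $u-c_0\log v-C$ is a subsolution for every $t$. Since $\omega_t$ has full mass, the domination principle proves \eqref{C0}.

\emph{Step 2: the limit.} Let $\theta_i$ be the curvature form of $\mathcal O(D_i')$, and $\theta_{i,t}=\theta_i+\ddc\log(|s_i|^2+t)$. Then
$$T_{\omega_t}=T_0+\Theta+t'\omega_{X'}-\sum a_i\theta_{i,t},\qquad\theta_{i,t}\ge-\frac{Ct}{|s_i|^2+t}\,\omega_{X'} .$$
In particular $\ric\omega_t\le C\omega_P$. Choose $\rho$, smooth on $M$, with $\chi+\ddc\rho\ge\delta\omega_P$ and $\rho\le\delta\log|s_{D'}|^2$. For $A'$ large, the Aubin--Yau inequality shows that
$$\log\tr_{\omega_P}\omega_t-A'(\psi_t-\rho)$$
has $\omega_t$-Laplacian at least $\tr_{\omega_t}\omega_P-C$. This function tends to $-\infty$ at $D'$. At its maximum, $\tr_{\omega_P}\omega_t\le C\omega_t^n/\omega_P^n\le Cv^{2n}$, so it is bounded above uniformly in $t$ by \eqref{C0}. Thus a subsequence of $\psi_t$ converges in $\mathcal C^\infty_\loc(M)$ to a solution $\psi$. The volume of $\omega$ is finite by Fatou's lemma.

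\emph{Step 3: a Schwarz estimate.} Put $\Xi_t=\sum a_i\big(\theta_{i,t}+\frac{Ct}{|s_i|^2+t}\omega_{X'}\big)$. Then $\Xi_t\ge0$ and $T_{\omega_t}\ge-\Xi_t$. We claim that
\begin{equation}\label{small}
\int_M\Xi_t\wedge\omega_t^{n-1}\to0 .
\end{equation}
If $a_i>0$, then $\int\theta_{i,t}\wedge\omega_t^{n-1}$ is an intersection number tending to $(1+\epsilon)^{n-1}D_i'\cdot H^{n-1}=0$. Next, the $(1+\epsilon)\chi$-psh potential of $\omega$ is at least $-C\log v$. By monotonicity of masses \cite{DDL},
$$\int_M\omega_{X'}\wedge\omega^{n-1}=(1+\epsilon)^{n-1}\{\omega_{X'}\}\cdot H^{n-1}=\lim\int_M\omega_{X'}\wedge\omega_t^{n-1}.$$
So no mass of $\omega_{X'}\wedge\omega_t^{n-1}$ escapes to $D'$, and \eqref{small} follows.

Let $w_t=\log\tr_{\omega_t}\gamma-(b+1)(\psi_t+c_0\log v)$. Since $\ddc(\psi_t+c_0\log v)\le\omega_t-\gamma$, \eqref{CL} gives
$$\Delta_{\omega_t}w_t\ge\tr_{\omega_t}\gamma-C_1-\tr_{\omega_t}\Xi_t .$$
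By \eqref{C0} there is $C_2$ such that $\tr_{\omega_t}\gamma\ge C_1+1$ wherever $w_t>C_2$. Let $g$ be smooth and convex, zero on $(-\infty,C_2]$, with $0<g'\le1$ elsewhere. For fixed $t$ the function $g(w_t)$ is bounded, and $\Delta_{\omega_t}g(w_t)\ge g'(w_t)-\tr_{\omega_t}\Xi_t$. Integrate against cut-off functions $\zeta(l^{-1}\log v)$, whose Laplacians are $O(1/l)$, and let $l\to\infty$:
$$\int_Mg'(w_t)\,\omega_t^n\le n\int_M\Xi_t\wedge\omega_t^{n-1}.$$
By \eqref{small} and Fatou's lemma, $\lim w_t\le C_2$. Hence
\begin{equation}\label{poly}
\tr_\omega\gamma\le Cv^{2\nu},\qquad\nu:=(b+1)c_0/2 .
\end{equation}
The exponent $\nu$ does not depend on $\Lambda$.

\emph{Step 4: completeness.} Suppose that $\omega$ is not complete. Fix a point and let $R<\infty$ be the supremum of the radii of compact balls around it. A limit of minimizing segments gives a minimizing unit speed geodesic $c:[0,R)\to M$ which leaves every compact set. Let $y(\tau)$ be the value of $\log(v+a)$ at $c(R-e^{-\tau})$. By \eqref{poly}, $v^{-\nu}$ is Lipschitz, and it tends to $0$ along $c$. Therefore
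$$y(\tau)\ge\tau/\nu-C .$$
On the other hand, the second variation formula gives, for $\phi$ compactly supported in $(0,R)$,
$$\int\phi^2\,{\rm Ric}(c',c')\le(2n-1)\int\phi'^2 .$$
Take $\phi=e^{-\tau/2}\xi(\tau)$, where $\xi=1$ on $[\tau_0,\tau_1]$ and $\xi$ is cut off on the two adjacent unit intervals. Since $\ric\omega\ge-\omega+\Theta$, \eqref{Theta} yields
$$\Lambda\int_{\tau_0}^{\tau_1}\dot y^2\,d\tau\le C_n\tau_1+C,$$
with $C_n$ dimensional. By Cauchy--Schwarz the left side is at least $(\Lambda\nu^{-2}-o(1))\tau_1$ as $\tau_1\to\infty$. This is a contradiction for $\Lambda>C_n\nu^2$. \endproof

It remains to turn the weak convergence in (b) into smooth convergence.

\begin{lemma}\label{smooth}
Assume (b). Then some Fubini--Study forms of stable compactifications of $M$ tend to $0$ in $\mathcal C^\infty_\loc(U)$.
\end{lemma}

\proof Let $A_1,\dots,A_l$ be very ample divisors forming a basis of $NS(X)_\Q$, with Fubini--Study weights $\varphi_i$. Fix a large integer $c$. Then fix $k$ such that $R=kL-cA_1-\sum A_i$ has no base point in $U$, and let $\varphi_R$ be the weight defined by its sections.

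Let $m>k+1$, and let $\bar B_j$ be the closure of $B_j\cap M$ in $X$. There are rational numbers $e_{ij}\in[0,1)$ and a line bundle $G_j\sim_\Q m\bar B_j+cA_1+\sum e_{ij}A_i$. Give it the weight
$$\Phi_j=m\log|s_{\bar B_j}|^2+c\varphi_1+\sum e_{ij}\varphi_i .$$
Let $\beta_j=\sum|\sigma|^2$, summed over an orthonormal basis of the sections of $K_X+G_j$ which are $L^2$ for $\Phi_j$.

On a ball in $U$, in a suitable frame, $\Phi_j$ is the sum of a bounded function and a psh function tending to $0$ in $L^1$. So on a smaller ball $\Phi_j\le C$ and $\int e^{-\Phi_j}\le C$, for $j\ge j(m)$ and with $C$ independent of $m$. The mean value inequality gives $\beta_j\le C$. H\"ormander's estimate, with an extra logarithmic pole whose curvature is absorbed by $c\varphi_1$, gives $\beta_j\ge C^{-1}$. By the Cauchy estimates, the weight
$$\Psi_j=\log\beta_j+\sum(1-e_{ij})\varphi_i+\varphi_R$$
has curvature bounded in $\mathcal C^\infty$ on any given compact subset of $U$, independently of $m$, for $j$ large.

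Over $M$, $\Psi_j$ is a weight on $(k+1)K_M+mB_j$, defined by finitely many sections of a multiple of this divisor. Write
$$\Psi_j=\log(\beta_je^{-\Phi_j})+m\log|s_{B_j}|^2+\Big(c\varphi_1+\sum\varphi_i+\varphi_R\Big).$$
The first term comes from an integrable volume form, and the last from logarithmic pluricanonical forms. Both have at most logarithmic poles along $D_{Y_j}$. So these sections extend to $Y_j$ as sections of a multiple of
$$(k+1)(K_{Y_j}+D_{Y_j})+mB_j=m'(B_j+\lambda H_j),\qquad m'=m-k-1,\quad\lambda=(k+1)/m',$$
where $H_j=K_{Y_j}+D_{Y_j}+B_j$. Adding to $B_j$ a general $\Q$-divisor equivalent to $\lambda H_j$ gives another stable compactification. Complete our sections to a spanning set by very small sections. The resulting Fubini--Study form is close to $\ddc\Psi_j/m'$ on the given compact set. Let $m\to\infty$. \endproof

The implication (b)$\Rightarrow$(a) now follows from Lemma \ref{smooth}, Proposition \ref{complete} and Lemma \ref{conv}. Uniqueness is Lemma \ref{max}.

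\section{From complete metrics to stable compactifications}

In this section $\omega$ is an admissible metric of finite volume on $M$, and $T=T_\omega$.

\subsection{Behavior at infinity}

\begin{lemma}\label{mass}
The currents $T$ and $\omega$ have finite mass.
\end{lemma}

\proof Let $f$ be smooth and $\omega$-psh with $0\le f\le a$, and put $\omega_f=\omega+\ddc f$. We show by induction on $k$ that $\int\omega_f^k\wedge\omega^{n-k}=\int\omega^n$.

Let $R=\omega_f^{k-1}\wedge\omega^{n-k}$, and let $\zeta_l\uparrow1$ be cut-off functions with $|\nabla\zeta_l|\le1/l$. Multiply the inequality $\ddc f^2\ge2df\wedge d^cf-2a\omega$ by $\zeta_l^2R$ and integrate by parts. Cauchy--Schwarz and the induction hypothesis give $\int\zeta_l^2df\wedge d^cf\wedge R\le C$. Hence $\int\zeta_l^2\ddc f\wedge R=O(1/l)$, which proves the step.

Apply this to a smooth convex approximation of $\max(h_\omega,-c)$ and let $c\to\infty$. We get $\int_U(T+\omega_0)^n\le\int\omega^n$. So $T$ has finite mass, and so has $\omega$ by \eqref{ext}. \endproof

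Let $\mathcal H$ be the set of $\omega$-psh functions $h$ on $M$ such that $e^h\omega^n/\omega_X^n\in L^p(X)$ for some $p>1$.

\begin{lemma}\label{proper}
For every $\lambda>0$, the function $e^{\lambda d}$ is integrable on $X$. Every $h\in\mathcal H$ tends to $-\infty$ at infinity in $M$.
\end{lemma}

\proof Near a point of $D$, choose a polydisc whose part $\{1/2\le|z_1|\le1\}$ avoids $D$. Since $\omega$ extends as a closed positive current, the discs in the $z_1$-direction have uniformly bounded $\omega$-area. So on each of them $d$ has bounded Dirichlet energy and bounded boundary values. Trudinger's inequality in the plane gives the first claim.

By H\"older's inequality, $\int e^{\lambda d+h}\omega^n<\infty$ for all $\lambda$. Since $\Delta_\omega e^h\ge-ne^h$, (B) gives $e^{h(q)}\le C_\lambda e^{(C-\lambda)d(q)}$. Take $\lambda>C$ and use completeness. \endproof

\subsection{Ample models}

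For a $(1,1)$-class $\beta$ on a projective variety with rational singularities, let $\beta^\num$ be the $\R$-divisor class with the same degree on all curves. It is ample if $\beta$ is K\"ahler \cite[Section 2]{DH}. We use the following form of \cite[Theorem 1.2]{DH} and \cite{BCHM}.

\smallskip
(C) Let $(X',\Gamma)$ be a projective $\Q$-factorial dlt pair, and let $\beta$ be a K\"ahler class with $K_{X'}+\Gamma+\beta$ big. There are a birational contraction $X'\dashrightarrow Y$ and a K\"ahler form $\gamma$ on $Y$ such that, on a common resolution $p,q$,
$$p^*(K_{X'}+\Gamma+\beta)=q^*\{\gamma\}+\{N\},\qquad N\ge0\text{ and $q$-exceptional}.$$
The projective variety $Y$ is the ample model of $K_{X'}+\Gamma+\beta^\num$.

\smallskip
One reduces to the klt case by moving a small multiple of $\lfloor\Gamma\rfloor$ into $\beta$. The contraction is an isomorphism exactly off $\Bp(K_{X'}+\Gamma+\beta^\num)$ \cite[Proposition 2.3]{BBP}. Only finitely many $Y$ occur for $\beta$ in a small segment \cite[Corollary 1.1.5]{BCHM}.

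\begin{lemma}\label{model}
Let $h\in\mathcal H$ and $\kappa>0$. Assume that on $M$
$$T+\kappa(\omega+\ddc h)=S+[G],$$
where $G$ is an effective algebraic $\Q$-divisor with $(M,G)$ klt, and $S\ge T+\delta\omega_X$ has locally bounded potentials. Then there are a morphism $\pi:X'\to X$, which is an isomorphism over $M$, and a K\"ahler class $\beta$ on $X'$ with the following properties.
\begin{enumerate}
\item[(i)] $D'=X'\setminus M$ is a divisor. With $\Gamma=D'+\bar G$, the pair $(X',\Gamma)$ is $\Q$-factorial and dlt. It is log smooth if $G=0$.
\item[(ii)] $\pi^*\{S\}-\beta$ is the class of a divisor supported on $D'$. The class $\beta$ contains a positive current $R$ equal to $S+\vartheta$ on $M$. Here $\vartheta$ is an arbitrarily small smooth form on $X'$, and $\vartheta+\frac\delta2\pi^*\omega_X$ is K\"ahler.
\item[(iii)] With $Y,\gamma,N$ as in (C), the push-forward $D_Y$ of $D'$ is $\Q$-Cartier, and there is $h'\in\mathcal H$ with
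$$(1+\kappa)(\omega+\ddc h')=p_*(q^*\gamma+[N])\quad\text{on }M.$$
\end{enumerate}
\end{lemma}

\proof By Lemmas \ref{mass} and \ref{proper}, $S$ has finite mass. Let $\sigma$ be a local potential of $S$ on $X$. Choose $\epsilon_0>0$ and $p_0>1$ such that $f_1=|s_D|^{-2\epsilon_0}e^h\omega^n$ has $L^{p_0}$ density. Fix a large $m$ with $1/m<\kappa(1-1/p_0)$.

Put $\sigma_m=\frac1m\log\sum|g_i|^2$, where the $g_i$ generate the multiplier ideal of $m\sigma$. This ideal is trivial on $M$, and $e^{m(\sigma_m-\sigma)}$ is locally integrable. By Demailly \cite{Dem}, $\sigma\le\sigma_m+O(1)$, and $\{S\}$ contains a current $\ge\frac\delta2\omega_X$ with the singularities of $\sigma_m$.

Take a log resolution of this ideal and of $D$. If $G\ne0$, follow it by a $\Q$-factorial dlt blow-up of the pair formed by the reduced boundary and $\bar G$ \cite[Theorem 10.4]{Fuj}. That blow-up is small over the smooth klt locus $M$, hence is an isomorphism there. This gives (i).

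Let $F$ be the divisor of $\sigma_m$ on $X'$, so that $\pi^*\{S-\frac\delta2\omega_X\}-\{F\}$ is nef. Let $F_0\ge0$ be supported on $D'$, with $-F_0$ $\pi$-ample. For small $s,\epsilon>0$, the class
$$\beta=\pi^*\{S\}-\{F\}-\epsilon\{F_0+sD'\}$$
is K\"ahler. Property (ii) holds with $R=\pi^*S-[F]+\vartheta$, where $\vartheta$ is $-\epsilon$ times a suitable curvature form of $F_0+sD'$. The class $K_{X'}+\Gamma+\beta$ is big because $L$ is. By finiteness, two values of $s$ give the same $Y$. For such a value, $D_Y$ is $\Q$-Cartier.

Let $\beta_0$ be a smooth form in $\beta$. On $M$ we have $\beta_0=S+\ddc\varrho$, with $\varrho\le\sigma_m-\sigma+O(1)$. Thus $e^\varrho\in L^m(X)$. By (C), there is a volume form $\Omega'$, bounded by an adapted measure of $(X',\Gamma)$, such that
$$\ddc\log\Omega'=p_*(q^*\gamma+[N])-\beta_0-[G]\quad\text{on }M.$$
Define
$$h'=\frac1{1+\kappa}\Big(\kappa h+\varrho+\log\frac{\Omega'}{\omega^n}\Big).$$
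Applying $\ddc$ gives the identity in (iii). The pair $(X',\Gamma)$ is log canonical and is klt on $M$, so $f_2=|s_D|^{2\kappa\epsilon_0}\Omega'$ is integrable. Finally,
$$e^{h'}\omega^n=(f_1^\kappa\,e^\varrho f_2)^{1/(1+\kappa)},\qquad\frac\kappa{p_0}+\frac1m+1<1+\kappa .$$
So $h'\in\mathcal H$ by H\"older's inequality. \endproof

\begin{lemma}\label{amp}
There is a locally bounded $h\in\mathcal H$ with $\omega+\ddc h\ge\delta\omega_X$ for some $\delta>0$.
\end{lemma}

\proof Write $L\sim_\Q A+G_0$, with $A$ ample and $G_0\ge\epsilon D$ for some $\epsilon>0$. Let $\omega_A\in c_1(A)$ be K\"ahler. We get a volume form $\Omega_1$ with $L^p$ density, $p>1$, such that $-\ric\Omega_1=\omega_A+[G_0]$ on $M$. Choose a rational $c>0$ with $(M,cG_0)$ klt.

Let $W\Subset M$ be a ball. By Lelong's inequality, all algebraic curves meeting $W$ have $\omega$-area at least some $a>0$. Take $k>8n/a$, and apply Lemma \ref{model} with
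$$\kappa=k+c,\qquad h=\frac c\kappa\log\frac{\Omega_1}{\omega^n},\qquad S=(1+c)T+k\omega+c\,\omega_A,\qquad G=cG_0|_M .$$
Here $h\in\mathcal H$ by H\"older's inequality. With $\delta\omega_X\le c\,\omega_A$, the current $R$ is smooth and at least $k\omega$ on $M$. Thus $\beta\cdot C\ge ka$ for every curve $C\subset X'$ meeting $W$.

Write $\Gamma+\frac14\beta^\num\equiv\Gamma'$ with $(X',\Gamma')$ klt. Run the minimal model program with scaling for $K_{X'}+\Gamma'+\frac14\beta^\num$; it terminates by \cite{BCHM}. Suppose that the exceptional locus of some step meets $W$, and consider the first such step. By the negativity lemma, the push-forward of $\beta^\num$ still has degree at least $ka$ on curves meeting $W$. So the contracted ray is also $(K+\Gamma')$-negative. By \cite{Kaw}, the exceptional locus is covered by contracted curves with $-(K+\Gamma')\cdot C\le2n$. One of them meets $W$, and then
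$$\big(K+\Gamma'+\tfrac14\beta^\num\big)\cdot C\ge-2n+ka/4>0,$$
a contradiction.

So the program does not touch $W$, and $W$ avoids the non-nef locus of $K_{X'}+\Gamma+\frac12\beta^\num$. Adding the ample class $\frac12\beta^\num$, we see that $W$ avoids $\Bp(K_{X'}+\Gamma+\beta^\num)$. Hence $X'\dashrightarrow Y$ is an isomorphism on a Zariski open set $M_W$ with $W\subset M_W\subset M$, and $h'$ is smooth on $M_W$.

Take for $q$ a sequence of blow-ups with centers off $M_W$. Then $q^*\{\gamma\}-\{F'\}$ is K\"ahler for some effective $\Q$-divisor $F'$ avoiding $M_W$. For a suitable Hermitian metric, $h_W=h'+\frac1{1+\kappa}\log|s_{F'}|^2$ belongs to $\mathcal H$, is smooth on $M_W$, and satisfies $\omega+\ddc h_W\ge\delta_W\omega_X$. Finitely many sets $M_W$ cover $M$. Take the maximum of the corresponding $h_W$. \endproof

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume (a). Then $L$ is big by Lemma \ref{max}. Fix $U_0\Subset U$ and a small rational $\lambda>0$. We construct a stable compactification such that $[B]$ has mass $O(\lambda)$ on $\overline{U_0}$. This implies (b).

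By Proposition \ref{noconc} and \eqref{class}, we can choose an approximating metric $\omega=\omega_j$ with two properties. First, $T$ has mass less than $\lambda$ on $\overline{U_0}$. Second, $\{T\}-\{T\}^\num$ has a smooth representative $\theta<\frac12\lambda\delta_0\omega_X$.

Take $h$ from Lemma \ref{amp}. For $\kappa$ small, $S=T+\kappa(\omega+\ddc h)$ has the same two properties; we keep the letter $\theta$. Apply Lemma \ref{model} with $G=0$.

\emph{The variety $Y$ contains $M$.} Apply \eqref{ext} on $(X',D')$. It shows that $K_{X'}+D'+\beta$ contains the sum of $\omega+R-T$ and an effective divisor supported on $D'$. By Lemma \ref{model}(ii), this is a K\"ahler current with locally bounded potentials on $M$. By Demailly's regularization, after blowing up over $D'$ the class is a K\"ahler class plus an effective divisor off $M$. Passing to numerical classes gives $\Bp(K_{X'}+D'+\beta^\num)\subset D'$. So $M\subset Y$, and $N$ does not meet $M$.

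\emph{We have $Y\setminus M=D_Y$.} Since $X'\dashrightarrow Y$ extracts no divisor, $Y\setminus(M\cup D_Y)$ has codimension at least two. On $M$,
$$\ddc\big(-(1+\kappa)h'\big)=(1+\kappa)\omega-\gamma\ge-\gamma .$$
As $Y$ is normal, $-h'$ is therefore bounded above near every point of $Y\setminus D_Y$. But $-h'\to+\infty$ at infinity in $M$, by Lemma \ref{proper}. So $Y\setminus D_Y=M$.

\emph{Choice of $B$.} The relation $p^*(K_{X'}+D'+\beta^\num)\equiv q^*H+N$, with $H$ an ample $\R$-divisor on $Y$, is a rational linear condition on $(\beta^\num,H,N)$. So there is an ample $\Q$-divisor $P$, arbitrarily close to $\beta^\num$, such that $Y$ is the ample model of $K_{X'}+D'+P$. Take $P$ general, with small coefficients, and let $P_Y$ be its push-forward. Then $(Y,D_Y+P_Y)$ is a stable compactification. Put $H_Y=K_Y+D_Y+P_Y$.

The divisor $Q=(1+\lambda)P+\lambda(K_{X'}+D')$ pushes forward to $P_Y+\lambda H_Y$. Its class contains the current
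$$(1+\lambda)(R+\vartheta')+\pi^*\big(\lambda\omega_0-(1+\lambda)\theta\big)+\lambda[K_{X'}+D'-\pi^*L].$$
Here $\vartheta'$ is a small smooth form in $P-\beta^\num$, and the last divisor is effective and supported on $D'$. This is a K\"ahler current with mass $O(\lambda)$ on $\overline{U_0}$. A K\"ahler current in $c_1(Q)$ is a weak limit of effective $\Q$-divisors which are $\Q$-linearly equivalent to $Q$ \cite[Theorem 5.1]{CM}. Push such a divisor forward to $Y$, and move it slightly to a general member $B$ of its $\Q$-linear system.

This system has no base point in $M$. It contains a member giving a log canonical pair, namely $P_Y$ plus a general member of $\lambda H_Y$. So $(Y,D_Y+B)$ is log canonical, and $K_Y+D_Y+B\sim_\Q(1+\lambda)H_Y$ is ample.
\end{proof}

\section{Compact manifolds, Stein manifolds and surfaces}

We now prove Theorem \ref{second}. Bigness of $L$ is necessary in all cases, by Lemma \ref{max}. In the proofs of necessity, $\omega_j$ are approximating metrics and $T_j=T_{\omega_j}$.

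\begin{proof}[Proof of (i)]
Sufficiency is \cite[Theorem 1.1]{DV}. Conversely, $X$ has a canonical model \cite{BCHM}, in which the complement of $U$ has codimension at least two. Let $\xi$ be the pull-back of its canonical class to a resolution dominating $X$. A multiple of $\xi^{n-1}$ is represented by a compact curve in $U$. So $\{T_j\}\cdot\xi^{n-1}\to0$ by Proposition \ref{noconc}.

The classes $\{T_j\}$, $\xi$ and $\{\omega_X\}$ are nef, and $\xi-\epsilon\{\omega_X\}$ is pseudoeffective for some $\epsilon>0$. Hence $\{T_j\}\cdot\xi^{n-1}\ge\epsilon^{n-1}\{T_j\}\cdot\{\omega_X\}^{n-1}$. Thus $\{T_j\}\to0$, and $c_1(K_X)=\lim\{\omega_j\}$ is nef.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\rho$ be a smooth strictly psh exhaustion of $M$, and let $b$ be the constant in \eqref{CL} for $\omega_P$. Choose $\rho_j$ smooth and compactly supported, with $\ddc\rho_j\ge(b+1)\omega_P$ on $\{\rho\le j+1\}$. Then $\ddc\rho_j\ge-C_j\omega_P$ on $M$. Let $S_j$ be $\ddc$ of a convex increasing function of $\rho$, chosen so that $S_j=0$ on $\{\rho\le j\}$ and $S_j\ge n(b+1+C_j)\omega_P$ on $\{\rho\ge j+1\}$.

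For each regular value $c$, Cheng--Yau's theorem \cite{CY} gives a complete metric $\omega$ on the strictly pseudoconvex set $\{\rho<c\}$ with $T_\omega=S_j$. We have $\langle\omega_P,\omega_P\rangle_\omega\ge(\tr_\omega\omega_P)^2/n$, so \eqref{CL} gives
$$\Delta_\omega(\log\tr_\omega\omega_P+\rho_j)\ge\tr_\omega\omega_P-1 .$$
By (A), $\omega\ge c_j\omega_P$ with $c_j>0$ independent of $c$. The volume forms are locally bounded by Lemma \ref{schwarz}. Letting $c\to\infty$, we obtain a complete metric $\omega_j$ on $M$ with $T_{\omega_j}=S_j$. Lemma \ref{conv} concludes.
\end{proof}

\begin{proof}[Proof of (iii)]
Assume the condition. Perform those steps of the $(K_X+D)$-minimal model program which take place in $Z$. They contract exactly $Z\cap\supp N$, and give a $\Q$-factorial dlt pair $(Y,D_Y)$. The condition says that $Y\setminus D_Y=M$.

The components of $X\setminus U$ outside $Z$ support an effective divisor $F$ which has positive degree on each of their curves. Put $F=0$ if there are none. Then $F$ is nef, and so is $K_Y+D_Y+kF$ for $k$ large. Fix an ample divisor $A\ge0$ on $Y$. General $\Q$-divisors $B_j$, equivalent and close to $kF+A/j$, satisfy (b).

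Conversely, assume that $M$ has an almost-complete metric. Let $Z_1$ be a connected component of $Z$, and $D_1=D\cap Z_1$. If $D_1$ is not negative definite, then $D_1=Z_1$ by Zariski's lemma, and the condition holds on $Z_1$. So assume that $D_1$ is negative definite. Contract it to normal points, and take near each a finite map $\varpi$ to a ball in $\C^2$. Then $\varpi_*T_j$ extends across the origin, and $T_j\le\varpi^*\varpi_*T_j$. Thus $T_j$ has finite mass near $Z_1$.

Let $C\subset Z_1$ be a curve. Since $T_j$ does not charge curves, $\{T_j\}\cdot C$ is at least the Lelong number of $T_j$ at any point of $C$. Modulo chains in $U$, the curve $C$ is homologous to $\sum_{C'}(C\cdot C')\mathbb D_{C'}$, where $\mathbb D_{C'}$ is a disc transversal to $C'\subset Z_1$. Averaging over such discs and using Proposition \ref{noconc}, we get
$$\{T_j\}\cdot C=\sum_{C'}(C\cdot C')\,c_{j,C'}+o(1),\qquad c_{j,C'}\ge0 .$$
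There is an effective divisor with support $Z_1$ and nonpositive degree on every $C'$. Summing with its coefficients shows that $\{T_j\}\cdot C\to0$ for all $C\subset Z_1$.

Let $G_j$ be given by \eqref{ext} near $Z_1$. Then $(L-G_j)\cdot C\ge-o(1)$ for all $C\subset Z_1$. Since $P\cdot C=0$ for the components $C$ of $N$, and $N$ is negative definite, we get $G_j\ge N-o(1)$ on $Z_1$. Hence $Z_1\cap\supp N\subset D$.

Suppose that a connected component $D_2$ of $D_1$ lies in $\supp N$. Then $G_j\ge\epsilon D_2$ for $j$ large, while the Lelong numbers of $T_j$ on $D_2$ tend uniformly to $0$. By \eqref{ext} and Skoda's theorem, $\omega_j^n$ has $L^p$ density near $D_2$, for some $p>1$. As in Lemma \ref{proper}, $e^{\lambda d}\omega_j^n$ is then integrable near $D_2$ for every $\lambda$. This contradicts the volume bound in (B) on the end of $M$ defined by $D_2$.
\end{proof}

Our last example shows that the words ``of finite type'' are needed in Theorem \ref{main}.

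\begin{example}\label{ex}
Serre's ruled surface over an elliptic curve has a section of self-intersection $0$ whose complement is Stein \cite[Chapter VI, \S3]{Har}. Let $C$ be a curve of genus at least two which covers this elliptic curve and has a fixed point free involution $\iota$. Pull the ruled surface back to $C$, and take a double cover branched along a general, sufficiently ample curve. We obtain a surface $X_1$ with $K_{X_1}$ ample, a map $g:X_1\to C$, and a smooth nef curve $\Sigma$ with $\Sigma^2=0$. The complement $M_1=X_1\setminus\Sigma$ is Stein, and $e:=\deg g^*K_C|_\Sigma>0$.

In $Y=X_1\times C$, let $\Gamma_1,\Gamma_2$ be the disjoint graphs of $g$ and $\iota\circ g$. Put $D_Y=\Gamma_1+\Gamma_2+\Sigma\times C$. The divisor $K_C+\Gamma_1+\Gamma_2$ is nef, and ample over $X_1$, so $K_Y+D_Y$ is ample. Let $\pi:X\to Y$ be the blow-up of a point of $\Gamma_1$ over $M_1$, with exceptional divisor $F$. Let $D$ be the strict transform of $D_Y$. Then
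$$L=\pi^*(K_Y+D_Y)+F,\qquad U=M\setminus F .$$
The strict transform of $\Gamma_1+\Gamma_2$ is ample over $X_1$. So $M\to M_1$ is an affine morphism, and $M$ is Stein. By Theorem \ref{second}(ii), $\omega_D$ is almost complete.

Suppose that it is of finite type. Let $\ell\subset F$ be a general line, let $\tilde C$ be the strict transform of the fiber of $Y\to X_1$ through the blown-up point, and let $\Sigma_i$ be the copy of $\Sigma$ in $\Gamma_i$. The cycle
$$e\,\ell+e\,\tilde C+\Sigma_1+\Sigma_2$$
has degree zero on all four components of $D+F$. By Lemma \ref{mass} and \eqref{class}, its intersection with $\{T_j\}$ tends to $0$.

Each of the four terms of this intersection is nonnegative. Indeed, $\ell$ and $\tilde C$ meet $M$, where $T_j$ is smooth. Also $T_j$ does not charge the strict transform of $\Gamma_i$, so its class is pseudoeffective there \cite{Bou}, and $\Sigma_i$ is nef there. Hence $\{T_j\}\cdot\ell\to0$. But \eqref{ext} gives $\{T_j\}\cdot\ell\ge-L\cdot\ell=1$, a contradiction.
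\end{example}

\end{document}
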